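# Exact Parametrization and Bandwidth of the Generalized Aubry-André Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energies of the generalized Aubry-André model were recently parametrized by an ansatz, with a constant $B(\mu)$ adjusted so that levels do not cross. Here the ansatz is replaced by an exact mapping onto the extended Harper model, and the constant is $B(\mu)=-2\cos(2\pi\mu b+\phi)$. Our main result carries the Aubry-André bandwidth formula across the mobility edge. For every irrational $b$ and $\Delta\ge 4J|\alpha|(1+|\alpha|\cos^2\pi b)$, the measure of the extended spectrum minus that of the localized spectrum is exactly $4J-2\Delta/(1-\alpha^2)$. This is one case of a trace formula valid for all $\Delta>0$. We also prove that the mobility edge is never an eigenvalue. Combined with a recent gap criterion of Cavicchioli, the mapping locates every closing of a gap.

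## 1. Introduction

In the Aubry-André (AA) chain [1], with hopping $J$ and a cosine potential of amplitude $\Delta$, all states localize together at $\Delta=2J$. The generalized (GAA) chain [2] deforms the cosine by a parameter $\alpha\in(-1,1)$ and has a mobility edge (ME) at $\alpha E=2J-\Delta$. This ME has been observed [3] and proved [4]. Alexanian [5] parametrized the GAA energies by $\alpha$, a site $\mu$, and the energy $-JB(\mu)$ at $\Delta=0$. That description is approximate. It postulates a linear relation among independent annihilation operators and a Lorentzian population, and it chooses $B(\mu)$ so that the curves do not cross.

More is known exactly for $\alpha=0$. The spectrum has Lebesgue measure $|4J-2\Delta|$ [6–8], and Gorodetski and Kleptsyn [9] recently extended this formula to all moments by means of traces with reflections. All allowed gaps are open [10]. Gap opening is also known at noncritical energies of so-called Type I [11], which excludes the ME, and a preprint of Cavicchioli [12] decides it for the extended Harper model. To our knowledge, the GAA model has had neither a bandwidth formula nor a complete list of its closed gaps. We obtain both. The bandwidth calculation builds on the reflection method of Refs. 6, 7 and 9, and its new feature is that the two sides of the ME enter one formula with opposite signs.

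Section 2 fixes the notation. Section 3 derives the exact parametrization and treats the ME itself. Section 4 finds the gap closings and proves the bandwidth formula. Section 5 contains the conclusions.

## 2. Generalized Aubry-André model

Let $J>0$, $\Delta>0$, $|\alpha|<1$, and $\omega=2\pi b$ with $b$ irrational. The one-particle Hamiltonian on the infinite chain is

$$(Hu)_n=-J(u_{n+1}+u_{n-1})+v(x_n)u_n,\qquad v(x)=\frac{\Delta\cos x}{1-\alpha\cos x},\qquad x_n=n\omega+\phi. \tag{1}$$

Its spectrum $\Sigma$ does not depend on $\phi$. The fraction $\mathcal N(E)$ of states below $E$ is continuous, increases exactly on $\Sigma$, and takes values in $\mathbb Z+b\mathbb Z$ in the gaps [13].

We write

$$t=\alpha E+\Delta,\qquad (Ku)_n=J(u_{n+1}+u_{n-1}),\qquad A=1-\alpha\cos x,\qquad w=t+\alpha K,$$

where $\cos x$ denotes multiplication by $\cos x_n$. Then

$$\alpha H+\Delta=\Delta A^{-1}-\alpha K, \tag{2}$$

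$$A(H-E)=(\cos x)\,w-K-E. \tag{3}$$

By (2), $t>-2J|\alpha|$ on the spectrum, also for rational $b$. The ME is the line $t=2J$, and we set

$$\Sigma_{\rm ext}=\Sigma\cap\{t<2J\},\qquad \Sigma_{\rm loc}=\Sigma\cap\{t>2J\}.$$

For Diophantine $b$, such as $(\sqrt5-1)/2$, Ref. 4 proves that the spectrum in $\Sigma_{\rm ext}$ is purely absolutely continuous. It also proves that, for almost every $\phi$, the spectrum in $\Sigma_{\rm loc}$ is pure point with exponentially decaying eigenvectors. For other $b$, the subscripts simply name the two sides of the ME.

## 3. Parametrization

**Energy curves.** In place of an ansatz, consider the identity

$$A^{1/2}(H-E)A^{1/2}=h(t)-E,\qquad h(t)=-A^{1/2}KA^{1/2}+t\cos x. \tag{4}$$

Put $\alpha=2s/(1+s^2)$ with $|s|<1$, so that $A_n=|1-se^{ix_n}|^2/(1+s^2)$. With $\theta_n=x_n+\pi b$,

$$(1+s^2)\sqrt{A_nA_{n+1}}=\left|e^{-i\theta_n}-2s\cos\pi b+s^2e^{i\theta_n}\right|.$$

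A change of site phases therefore turns $(1+s^2)h(t)/J$ into the extended Harper operator

$$y\mapsto \beta_ny_{n+1}+\bar\beta_{n-1}y_{n-1}+2g\cos x_n\,y_n,\qquad \beta_n=g_0+g_-e^{-i\theta_n}+g_+e^{i\theta_n}, \tag{5}$$

with

$$g_0=-2s\cos\pi b,\qquad g_-=1,\qquad g_+=s^2,\qquad g=(1+s^2)\,t/(2J). \tag{6}$$

For a filling $0<\nu<1$, let $[E^-_\nu(\Delta),E^+_\nu(\Delta)]$ be the interval on which $\mathcal N=\nu$. It is a single point unless a gap is open. Define $e^\pm_\nu(t)$ in the same way for $h(t)$. Here we allow any real $\Delta$.

Since $A$ is diagonal, (4) also holds on finite segments. By Sylvester's law of inertia, $H$ and $h(\alpha E+\Delta)$ have the same fraction of states below $E$. The shear $(t,E)\mapsto(t-\alpha E,E)$ thus maps the region below the graph of $e_\nu^-$ onto the region below the graph of $E^-_\nu$. It does the same for the regions above $e^+_\nu$ and $E_\nu^+$. All four functions are continuous by the min-max principle, so graphs go to graphs.

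**Result 1.** *The energy curves of the GAA model are exactly*

$$E=e_\nu^\pm(t),\qquad \Delta=t-\alpha\,e_\nu^\pm(t),\qquad t\in\mathbb R. \tag{7}$$

Min-max also gives $|e^\pm_\nu(t)-e^\pm_\nu(t')|\le|t-t'|$, so $\Delta$ increases strictly with $t$. At $\Delta=0$ the curve passes through $E=-JB$, where $B=2\cos\pi\nu$. Curves with different $B$ never meet, because $\mathcal N$ takes different values on them.

**Localized states.** The value of $B$ for a localized state need not be fitted. For $\alpha=0$ the relation below goes back to Puig [14], and a general correspondence of this type is proved in Ref. 15. We give a direct derivation, based on the duality of Ref. 2, that identifies the integer $\mu$.

Let $u$ be a summable eigenvector with $t>2J$, so that $w>0$. Put $f(k)=(t+2\alpha J\cos k)\sum_nu_ne^{ink}$. By (3), the sequence $\psi_j=e^{ij\phi}f(k+j\omega)$ solves

$$\psi_{j+1}+\psi_{j-1}=W(k+j\omega)\psi_j,\qquad W(k)=\frac{2(E+2J\cos k)}{t+2\alpha J\cos k}. \tag{8}$$

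This solution is nontrivial for every $k$, since $f$ is continuous and the points $k+j\omega$ are dense modulo $2\pi$.

Equation (8) is $D\psi=0$ for the operator $D=2(K+E)w^{-1}-2\cos x$, written in momentum space. Let $\rho/\pi$ be the fraction of negative states of $D$. For $\alpha\neq0$ and $\Lambda=w^{1/2}A^{1/2}$,

$$A^{1/2}(H-E)A^{1/2}=\frac{\Delta-\Lambda^*\Lambda}{\alpha},\qquad w^{1/2}Dw^{1/2}=-2\,\frac{\Delta-\Lambda\Lambda^*}{\alpha}.$$

The trace per site is cyclic and is the same in position and momentum space, so $\Lambda^*\Lambda$ and $\Lambda\Lambda^*$ have the same density of states. As $w$ is diagonal in momentum space, Sylvester's law gives

$$\mathcal N(E)=1-\rho/\pi. \tag{9}$$

For $\alpha=0$, this follows from $D=-2(H-E)/\Delta$.

The current $\kappa={\rm Im}(\psi_j\bar\psi_{j-1})$ is independent of $j$, and hence of $k$. Suppose $\kappa\ge0$. For any nontrivial solution of (8) with nonnegative current, $z_j=\psi_j+i\psi_{j-1}$ is nonzero and $\zeta_j=(\psi_j-i\psi_{j-1})/z_j$ satisfies $|\zeta_j|\le1$. The ratio $z_{j+1}/z_j=i+W(1+\zeta_j)/2$ can meet the imaginary axis only at $i$. Its argument may therefore be taken continuously in $(-\pi/2,3\pi/2)$.

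For real solutions, the mean of these arguments is the rotation number, which equals $\rho$ [13]. Because the transfer matrices are real with determinant one, $z_j/z_0=P_j+Q_j\zeta_0$ with $|P_j|>|Q_j|$. The accumulated argument thus varies by less than $\pi$ over $|\zeta_0|\le1$, and the mean is $\rho$ for our solution too.

On the other hand, $z_j=e^{ij\phi}Z(k+j\omega)$ with $Z(k)=f(k)+ie^{-i\phi}f(k-\omega)$. If $\mu$ is the winding number of $Z$, the mean argument is $x_\mu$ modulo $2\pi$. For $\kappa\le0$, the same reasoning applied to $\bar\psi$ gives $\rho\equiv-x_\mu$, now with $Z(k)=f(k)-ie^{-i\phi}f(k-\omega)$. In both cases (9) yields the following.

**Result 2.** *Every summable eigenvector with $t>2J$ has its energy on a curve (7) with*

$$B=B(\mu)=-2\cos(2\pi\mu b+\phi),\qquad \mu\in\mathbb Z. \tag{10}$$

If $2\phi\notin\omega\mathbb Z+2\pi\mathbb Z$, the two cases exclude each other, so $\kappa\ne0$. Then $f$ has no zeros and ${\rm Re}(Z/f)>1$, so $\mu$ is the winding number of $\sum_n u_ne^{ink}$. In particular, if one amplitude $|u_n|$ exceeds the sum of all the others, $\mu$ is that site. Since $v$ increases with $\cos x$, (10) shows that these eigenvalues are ordered exactly as the site energies $v(x_\mu)$.

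**The mobility edge.** No localized state survives on the ME.

**Result 3.** *For every irrational $b$ and every $\phi$, an energy with $t=2J$ is not an eigenvalue of $H$.*

The case $\alpha=0$ is due to Jitomirskaya [16]. The proof combines the vanishing-bond argument of Ref. 17 with an argument of Furstenberg [18].

An eigenvector would give a square-summable eigenvector $y$ of (5) with $g=1+s^2$. Its transform $\hat y(k)=\sum_n y_ne^{ink}$ obeys

$$C(k)\hat y(k+\omega)+\overline{C(k-\omega)}\,\hat y(k-\omega)+d(k)\hat y(k)=0,$$

where $d$ is real, $C(k)=e^{i\phi}(1+e^{i\theta})(1+s^2e^{-i\theta})$, and $\theta=k+\pi b$. The current ${\rm Im}[C(k)\hat y(k+\omega)\overline{\hat y(k)}]$ is invariant under $k\to k+\omega$, so it is constant almost everywhere. It must vanish, because $\hat y(k+\omega)\hat y(k)$ is integrable and $1/|C|$ is not.

The vector $V(k)=(\hat y(k),\,C(k)\hat y(k+\omega))$ satisfies

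$$V(k+\omega)=\frac1{C(k)}\begin{pmatrix}0&1\\-|C(k)|^2&-d(k+\omega)\end{pmatrix}V(k).$$

By ergodicity, $V\ne0$ almost everywhere. Zero current means that $V=\eta\bar V$ for a measurable $\eta$ with $|\eta|=1$. Since the matrix is real,

$$\eta(k+\omega)/\eta(k)=\overline{C(k)}/C(k)=e^{-ik+i\gamma(k)},$$

with $\gamma$ smooth, real and periodic. Hence $\eta(k+n\omega)\bar\eta(k)=e^{i\Theta_n(k)}$, where $\Theta_n'=-n+o(n)$ and $\Theta_n''=O(n)$ uniformly. Integration by parts shows that the mean of this function is $O(1/n)$. But the mean tends to $1$ along any sequence with $n\omega\to0$ modulo $2\pi$. This contradiction proves Result 3.

## 4. Analytical calculations

**Gap closings.** The only distinct curves (7) that can meet are the two edges of a gap, at a filling $\nu=r+mb$ with integers $r,m$. We use the following criterion, which is Theorem 1.1 of Ref. 12.

> Consider (5) with real couplings and irrational $b$. From $g_0$, $g$ and $g_-+g_+$, delete one of largest modulus. Let $\sigma$ be its sign, let $g',g''$ be the other two, and put $\mathcal P(\theta)=|g'+\sigma g''e^{i\theta}|^2-4g_-g_+\sin^2\theta$. The gap at $\nu=r+mb\in(0,1)$ is open if and only if $\mathcal P(\theta)\ne0$ at every $\theta=\pi(1-r)+(2l+1-|m|)\pi b$ with $0\le l<|m|$.

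For the couplings (6), $|g_0|<g_-+g_+$. If $|t|>2J$, we delete $g$ and find $\mathcal P=|\sigma g_0+e^{-i\theta}+s^2e^{i\theta}|^2$. This is a squared bond of (5) with $s$ replaced by $\sigma s$, so it never vanishes. If $|t|\le2J$, we delete $g_-+g_+$, and $\mathcal P$ factorizes:

$$\mathcal P(\theta)=[g-2s\cos(\theta+\pi b)]\,[g-2s\cos(\theta-\pi b)].$$

Its zeros are at $t=2J\alpha\cos(\theta\pm\pi b)$. Inserting the test angles and using Result 1 gives the complete answer.

**Result 4.** *Let $\alpha\ne0$. The gap at $\nu=r+mb$ is closed exactly where its curve meets one of the lines*

$$\alpha E+\Delta=t_j,\qquad t_j=-2J\alpha(-1)^r\cos(\pi jb),\qquad j=|m|,\,|m|-2,\ldots\ \ (j\ge0). \tag{11}$$

*The line $j=|m|$ is met at $\Delta=0$. The gap therefore closes at exactly $\lfloor |m|/2\rfloor$ nonzero real values of $\Delta$, and the value belonging to $j$ is positive if and only if $t_j>t_{|m|}$.*

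The lines (11) are parallel to the ME and satisfy $|t|\le2J|\alpha|$. Thus no gap closes at the ME or on its localized side. On the extended side, infinitely many gaps close at positive $\Delta$ for every $\alpha\neq0$: take $j=0$, $m$ even, and $\alpha(-1)^r<0$.

For example, take $\alpha=-1/2$ and $b=(\sqrt5-1)/2$, as in Ref. 5. The gap at $\nu=2-2b$ closes on the line $E/J=-2+2\Delta/J$. As a check, lowest-order perturbation theory gives this gap the amplitude $\alpha\Delta/4+\Delta^2/[4(E+2J)]$, which vanishes on the same line.

**Bandwidth.** For a polynomial $F$, consider the finite sums of matrix elements

$$\tau_0(\phi)=\sum_nF(H)_{n,-n},\qquad \tau_1(\phi)=\sum_nF(H)_{n,-1-n},$$

and the combination

$$\mathcal T(F)=\tau_0(\pi)-\tau_0(0)-\tau_1(\pi b)-\tau_1(\pi b+\pi). \tag{12}$$

**Result 5.** *Let $b$ be irrational, $\alpha\neq0$ and $\Delta>0$. There is a union $\Gamma$ of bounded gaps, contained in $\{|t|<2J|\alpha|\}$, such that for every polynomial $F$*

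$$\int_{\Sigma_{\rm ext}}F'\,dE-\int_{\Sigma_{\rm loc}}F'\,dE+2\int_\Gamma F'\,dE=\mathcal T(F). \tag{13}$$

*If $\Delta\ge\Delta_1=4J|\alpha|(1+|\alpha|\cos^2\pi b)$, then $\Gamma$ is empty, and*

$$|\Sigma_{\rm ext}|-|\Sigma_{\rm loc}|=4J-\frac{2\Delta}{1-\alpha^2}, \tag{14}$$

$$\int_\Sigma|\alpha E+\Delta-2J|\,dE=2\Big(2J-\frac{\Delta}{1-\alpha^2}\Big)^2+\frac{4J\Delta\,\alpha^2\sin^2\pi b}{(1-\alpha^2)(1-\alpha^2\cos^2\pi b)}. \tag{15}$$

The proof does not use Ref. 12. The substitution $(\alpha,E,\phi,u_n)\to(-\alpha,-E,\phi+\pi,(-1)^nu_n)$ preserves $t$ and the form of (13), so we take $\alpha>0$.

*Step 1: the determinant.* Let $b=p/q$ in lowest terms, with $q\ge3$. Let $M(\phi,k)$ be the $q\times q$ matrix of $H$ on the ring of sequences with $u_{n+q}=e^{iqk}u_n$. Let $\Sigma_q$ be the set of its eigenvalues as $\phi$ and $k$ vary. With $T_q$ the Chebyshev polynomial, put

$$X=\cos q\phi,\qquad Y=\cos qk,\qquad a=T_q(1/\alpha)>1,\qquad c=T_q\big(-t/(2\alpha J)\big).$$

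The identity $\prod_{j=0}^{q-1}[z-\cos(\theta+2\pi j/q)]=2^{1-q}[T_q(z)-\cos q\theta]$ gives

$$\det A=2(\alpha/2)^q(a-X),\qquad \det w=2(-\alpha J)^q(c-Y).$$

The determinant of (3) on the ring is affine in $Y$, with slope $-2J^q\det A$. In $\phi$ it is an even trigonometric polynomial of degree at most $q$ and period $2\pi/q$. It is therefore affine in $X$, and its highest harmonic gives the slope $2^{1-q}(-1)^{q-1}\det w$. We obtain a formula of Chambers type (compare Ref. 19),

$$\det(h(t)-E)=\det A\,\det(M-E)=4(\alpha J/2)^q\big[(X-a)(Y-c)-G(t,E)\big]. \tag{16}$$

Here $G$ is independent of $X$ and $Y$, and at fixed $t$ it is a polynomial of degree $q$ in $E$.

*Step 2: two symmetric rings.* We select two rings that commute with a reflection $R$:

- The first has $\phi=0$, $Y=(-1)^{q+1}$, and $(Ru)_n=u_{-n}$.
- The second has $\phi=\pi b+\pi(p+1)$, $Y=(-1)^q$, and $(Ru)_n=u_{-1-n}$.

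Both satisfy $X=(-1)^{q+1}Y$. We call them $M_\pm$ according to $Y=\pm1$.

A reflection of a ring has two centers, half a period apart. The trace ${\rm tr}[RF(M)]$ is the antidiagonal sum of $F(H)$ about the first center plus $Y$ times the sum about the second. The table lists each center, the value of $x$ there, and the sign of its contribution.

| | first ring | second ring |
|---|---|---|
| $q$ odd | site $0$ $(+)$, bond $\pi p$ $(+)$ | bond $\pi(p+1)$ $(+)$, site $\pi$ $(-)$ |
| $q$ even | site $0$ $(+)$, site $\pi$ $(-)$ | bond $0$ $(+)$, bond $\pi$ $(+)$ |

In both cases, ${\rm tr}[RF(M_+)]+{\rm tr}[RF(M_-)]=-\mathcal T(F)$.

Let $\xi_\pm(E)$ be the number of even levels of $M_\pm$ below $E$ minus the number of odd ones, and let $\xi=\xi_++\xi_-$. Since $\mathcal T(1)=0$, the function $\xi$ vanishes above all levels as well as below them. Integration by parts gives

$$\mathcal T(F)=\int F'(E)\,\xi(E)\,dE. \tag{17}$$

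*Step 3: the parities.* Consider any reflection-symmetric periodic chain with negative hoppings. By Floquet theory, its gaps are bounded by the periodic levels $(2,3),(4,5),\ldots$ and the antiperiodic levels $(1,2),(3,4),\ldots$. Each such gap pair is strictly separated from the other levels of its ring. Deforming the chain to the free one therefore shows that each gap pair has one even and one odd member, and that the lowest periodic level is even.

It follows that $|\xi|\le3$ everywhere, and that

$$\xi=1\ \text{ if $E$ is inside a band at both phases},\qquad \xi\in\{0,2\}\ \text{ if }E\notin\Sigma_q. \tag{18}$$

Indeed, in the first case $\xi_+=1$ and $\xi_-=0$. In the second case both rings have the same number of levels below $E$. Unless that number is $0$ or $q$, exactly one gap pair is split by $E$, so $\xi=1\pm1$.

Now let $t>2J\alpha$. By Sylvester's law in each parity sector, $\xi_\pm(E)$ can be computed from $h(t)$ on the same ring, with $t$ held fixed. Here $|c|>1$ and ${\rm sgn}\,c=(-1)^q$. As $X$ and $Y$ range over $[-1,1]$, the modulus of $(X-a)(Y-c)$ fills the interval from $(a-1)(|c|-1)$ to $(a+1)(|c|+1)$. Our two rings give the interior values $(a\mp1)(|c|\pm1)$.

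At an interior value, (16) has no multiple root in $E$. Otherwise a small change of that value would produce nonreal eigenvalues of the Hermitian matrix $h(t)$. The levels of both rings are thus simple for all $t>2J\alpha$, and their parities can be read off as $t\to\infty$.

In that limit the levels cluster near the values $t\cos x_n$. Two mirror sites give a cluster with one even and one odd level. The only other clusters are single levels at the site centers. The one at $x=0$ is the highest level of its ring. The one at $x=\pi$ is the lowest level of the antiperiodic ring, and it is odd.

The clusters therefore pair the periodic levels as $(1,2),(3,4),\ldots$ and the antiperiodic levels as $(2,3),(4,5),\ldots$. These pairs interlock with the gap pairs, so the parities alternate. They begin with even on the periodic ring and with odd on the antiperiodic ring. Away from the levels themselves, this means

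$$\xi=\tfrac12\big[{\rm sgn}\det(M_--E)-{\rm sgn}\det(M_+-E)\big]\qquad(t>2J\alpha). \tag{19}$$

In particular, $\xi=0$ when $t>2J\alpha$ and $E\notin\Sigma_q$.

*Step 4: the two sides of the ME.* Fix a small $\delta>0$. The exponential growth of $T_q$ outside $[-1,1]$ gives numbers $\varepsilon_q\to0$ such that

$$2\,\frac{|c|+1}{a-1}\le\varepsilon_q\quad(-2J\alpha<t\le2J-\delta),\qquad\quad 2\,\frac{a+1}{|c|-1}\le\varepsilon_q\quad(t\ge2J+\delta).$$

Let $E\in\Sigma_q$. By (16), the curve $(X-a)(Y-c)=G$ contains a point $(X_0,Y_0)$ of the square $[-1,1]^2$.

Suppose $t\le2J-\delta$. The curve is the monotone graph $Y(X)=c+G/(X-a)$, and for $|X|\le1$

$$|Y(X)-Y_0|=\frac{|Y_0-c|\,|X-X_0|}{a-X}\le\varepsilon_q.$$

If $|Y_0|<1-\varepsilon_q$, then $E$ is inside a band at every phase, and $\xi=1$ by (18).

Otherwise, monotonicity shows that $E$ is an eigenvalue for $X=1$ or $X=-1$ with $1-2\varepsilon_q\le|Y|\le1$. This confines $k\in[0,\pi/q]$ to two intervals of length $O(\sqrt{\varepsilon_q}/q)$. Each of the $q$ eigenvalues is Lipschitz in $k$ with constant $2J$. These exceptional energies therefore have measure $O(\sqrt{\varepsilon_q})$.

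Suppose $t\ge2J+\delta$. Now write the curve as $X(Y)=a+G/(Y-c)$, so that $|X(Y)-X_0|\le\varepsilon_q$ for $|Y|\le1$. The bracket in (16) equals $(Y-c)(X-X(Y))$. If $|X_0|<1-\varepsilon_q$, its sign on our two rings is $(-1)^{q+1}X=Y$, and (19) gives $\xi=-1$. The remaining energies again have measure $O(\sqrt{\varepsilon_q})$, because the eigenvalues are Lipschitz in $\phi$ with constant $\max|v'|$.

The energies with $|t-2J|<\delta$ have measure $2\delta/\alpha$, and $\delta$ is arbitrary. Hence

$$\int_{\Sigma_q}\big|\xi-{\rm sgn}(2J-t)\big|\,dE\to0\qquad(q\to\infty). \tag{20}$$

*Step 5: irrational $b$.* We use two published facts about analytic potentials. For every irrational $b$ there are fractions $p/q\to b$ along which the indicator function of $\Sigma_q$ converges almost everywhere to that of $\Sigma$ (Ref. 20, Theorem 1.1(ii)). Also, $\Sigma_q\to\Sigma$ in the Hausdorff metric [7].

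The first fact and (20) give $\xi\to{\rm sgn}(2J-t)$ in $L^1(\Sigma)$. By the second, any compact interval in a gap of $\Sigma$ eventually avoids $\Sigma_q$, so $\xi$ equals a constant $0$ or $2$ on it. Pass to a diagonal subsequence along which this constant settles for every gap, and let $\Gamma$ be the union of the gaps where it is $2$. The constant is $0$ on the two unbounded components. By (19), it is also $0$ on any gap that meets $\{t>2J\alpha\}$.

Since $\mathcal T(F)$ is continuous in $b$, bounded convergence in (17) proves (13).

*Step 6: evaluation.* We have

$$2A_n+A_{n+1}+A_{n-1}=4-4\alpha\cos^2(\pi b)\cos x_n.$$

The Schur test with weights $A_n^{1/2}$ then gives $\|A^{1/2}(2J\alpha+\alpha K)A^{1/2}\|\le\Delta_1$. For $\Delta\ge\Delta_1$, (2) implies $\alpha H+\Delta\ge2J\alpha$, so $\Gamma$ is empty.

For $F=E$, the sums at the phases in (12) are $\tau_0=v(\phi)$ and $\tau_1=-2J$. For $F=E^2$, they are $\tau_0=v(\phi)^2+4J^2$ and $\tau_1=-4Jv(\phi)$. Thus

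$$\mathcal T(E)=4J-\frac{2\Delta}{1-\alpha^2},\qquad \mathcal T(E^2)=-\frac{4\alpha\Delta^2}{(1-\alpha^2)^2}+\frac{8J\Delta\,\alpha\cos^2\pi b}{1-\alpha^2\cos^2\pi b}.$$

The first value gives (14). The choice $F=(2J-\Delta)E-\alpha E^2/2$ has $F'=2J-t$, and collecting terms gives (15). This completes the proof of Result 5.

**Consequences.** A bounded function of compact support is determined by its moments. The finite sums (12) therefore determine $\Sigma_{\rm ext}$ and $\Sigma_{\rm loc}$ separately, up to null sets, for every $\Delta>0$. For $\Delta<\Delta_1$, (14) and (15) still hold with $\le$ in place of equality, since the terms from $\Gamma$ are nonnegative.

The right side of (14) does not depend on $b$. When $\Delta\ge\Delta_1$ and the spectrum lies on one side of the ME, its total measure is $|4J-2\Delta/(1-\alpha^2)|$, which becomes the Aubry-André value as $\alpha\to0$. For $\alpha=-1/2$ and $b=(\sqrt5-1)/2$, we get $|\Sigma_{\rm loc}|-|\Sigma_{\rm ext}|=8\Delta/3-4J$ for all $\Delta\ge2.14J$.

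For $0<|\alpha|\le1/3$, the amplitude $\Delta=2J(1-\alpha^2)$ is at least $\Delta_1$. At that amplitude the extended and localized spectra have exactly equal measure, and by (15) this measure is positive. This balance point replaces the AA critical point, where the measure is zero.

## 5. Conclusions

The parametrization by $B$, $\mu$ and $\alpha$ proposed in Ref. 5 has the exact form (7) and (10), and no localized state survives on the ME. The trace formula (13) extends the bandwidth and moment formulas of the AA model to the GAA model, for all irrational $b$ and all $\Delta>0$. For $\Delta\ge\Delta_1$ it gives the closed forms (14) and (15). Gaps close only on the lines (11), all on the extended side of the ME.

The list of closings is the only result that relies on the preprint [12]. We have not expressed $e_\nu^\pm$ in elementary functions, and we have not identified the labels of the gaps in $\Gamma$ for $\Delta<\Delta_1$.
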